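\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dK}{d_{\mathrm K}}
\DeclareMathOperator{\Var}{Var}

\title{The central limit theorem for the disordered monomer--dimer model\\ without correlation decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lam and Sen proved a quantitative central limit theorem for the free energy of the monomer--dimer model with random weights on graphs of bounded degree. We give a short, self-contained proof. Correlation decay and local approximation are replaced by one deterministic inequality, proved by induction and Jensen's inequality. The same proof gives the optimal rate $n^{-1/2}$. It follows that two moments suffice for the central limit theorem, with no condition on volume growth. This answers a question of Lam and Sen.
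\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph with $n$ vertices, $m\ge1$ edges and maximum degree at most $D$. The edges carry i.i.d.\ weights $w_{xy}$ distributed as $w$. Independently, the vertices carry i.i.d.\ weights $\nu_x$ distributed as $\nu$. The free energy is $F=\log Z$, where
\[
Z=\sum_{M\text{ a matching of }G}\exp\Big(\sum_{xy\in M}w_{xy}+\sum_{x\text{ unmatched by }M}\nu_x\Big).
\]
With $\Phi$ the standard normal distribution function, put
\[
\dK(F)=\sup_{z\in\mathbb R}\Big|\PP\Big(\frac{F-\E F}{\sqrt{\Var F}}\le z\Big)-\Phi(z)\Big|.
\]
Let $w'$ be an independent copy of $w$. The hypotheses are that, for some $K_1,K_2>0$,
\begin{equation}\label{hyp}
\max(\E w^2,\E\nu^2)\le K_1,\qquad \E|w-w'|\ge K_2,\qquad M_4:=1+\E w^4+\E\nu^4<\infty .
\end{equation}
Such $K_1,K_2$ exist whenever the fourth moments are finite and $w$ is non-degenerate.

\paragraph{Known results.}
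Dey and Krishnan \cite{DK} proved a central limit theorem for $F$ on cylinder graphs. The main theorem of Lam and Sen \cite[Theorem~1.1]{LS} states that, under \eqref{hyp}, for all $R\ge1$,
\begin{equation}\label{LS}
\dK(F)\le C_1M_4^{3/8}\Big(\frac{n^{1/4}}{m^{1/2}}\Psi_G(3R)^{1/4}+\frac{n^{1/2}}{m^{1/2}}e^{-cR}+\frac{n^{1/2}}{m^{3/4}}\Big).
\end{equation}
Here $\Psi_G(R)$ is the largest number of vertices in a ball of radius $R$, and $c,C_1>0$ depend only on $D,K_1,K_2$. They also proved a central limit theorem under $2+\epsilon$ moments for graphs of uniformly subexponential growth. In \cite[Section~4]{LS} they asked whether the $\epsilon$ and the growth condition can be removed.

I know of no other proof of \eqref{LS} and no improvement of it. The later central limit theorems at zero temperature \cite{KR,JLS} also rely on correlation decay.

\paragraph{New results.}

\begin{thm}\label{main}
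Under \eqref{hyp} there are $c_0,C_0>0$, depending only on $D,K_1,K_2$, such that
\[
\Var F\ge c_0m\qquad\text{and}\qquad \dK(F)\le C_0\frac{\sqrt{M_4\,n}}{m}.
\]
\end{thm}

\emph{Theorem~\ref{main} implies \eqref{LS}, with the stated dependence of the constants.} Indeed, $\dK\le1$, so
\[
\dK(F)\le\dK(F)^{1/2}\le C_0^{1/2}M_4^{1/4}\,n^{1/4}m^{-1/2}.
\]
Since $M_4\ge1$ and $\Psi_G\ge1$, this is at most the first term of \eqref{LS} with $C_1=C_0^{1/2}$.

When $m$ is of order $n$, Theorem~\ref{main} gives the rate $n^{-1/2}$, whereas \eqref{LS} is never better than $n^{-1/4}$. The rate $n^{-1/2}$ is optimal. For $n/2$ disjoint edges with $\nu=0$ and two-valued $w$, the free energy is an affine function of a binomial variable, so it has atoms of mass of order $n^{-1/2}$.

\begin{cor}\label{two}
Fix $D$, $\alpha>0$, and weight laws with finite second moments and $w$ non-degenerate. Then $\dK(F)\to0$ along any sequence of graphs with degrees at most $D$, $m\ge\alpha n$ and $n\to\infty$.
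\end{cor}

\paragraph{Comparison of the proofs.}
The proof in \cite{LS} first establishes exponential decay of correlations. This uses van den Berg's disagreement percolation \cite{vdB}, a large deviation bound along paths, cut-sets built from a first-passage distance, and an exploration of the disagreement path. The discrete derivatives of $F$ are then approximated on balls, and the resulting covariance estimates are inserted into a theorem of Chatterjee \cite{C08,C14}.

We never ask how influence depends on distance. We bound only its \emph{total}, and that bound is preserved by the vertex-deletion recursion (Lemma~\ref{infl}). Large weights are enclosed in blocks, inside which the lemma requires nothing. So no coupling of Gibbs measures, boundary conditions, cut-sets or local approximations are needed. We share with \cite{LS} the use of Stein's method, a union bound for the large weights, and the idea of the variance lower bound. Our normal approximation lemma is proved in full. The only results we quote are the Efron--Stein inequality and the textbook properties of Stein's equation.

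\section{The total influence on a vertex is bounded}

In this section the weights are deterministic. For $U\subseteq V$, let $Z_U$ be the partition function of the subgraph induced by $U$, with $Z_\emptyset=1$. For $x\in U$ put $r_U(x)=Z_U/Z_{U-x}$. Splitting according to the partner of $x$ gives the Heilmann--Lieb recursion \cite{HL}:
\begin{equation}\label{rec}
r_U(x)=e^{\nu_x}+\sum_{y\in U,\ y\sim x}\frac{e^{w_{xy}}}{r_{U-x}(y)}.
\qquad\text{In particular, } r_U(x)\ge e^{\nu_x}.
\end{equation}

Fix $L>0$ and a partition of $V$ into \emph{blocks}. Call a system of weights \emph{tame} if $e^{w_{xy}-\nu_x-\nu_y}\le L$ for every edge $xy$ joining two different blocks.

\begin{lem}\label{infl}
Fix a tame system of weights, with ratios $r$. For each block $Q$, take any tame system that differs from it only on vertices in $Q$ and edges meeting $Q$, and denote its ratios by $r^Q$. Then for all $x\in U\subseteq V$,
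\[
\sum_{Q\not\ni x}\big|\log r^Q_U(x)-\log r_U(x)\big|\le A:=D^2L(1+DL).
\]
\end{lem}

\begin{proof}
The function $\psi(t)=\max(t,1/t)-1$ is convex on $(0,\infty)$, and $\psi(t)=\psi(1/t)\ge|\log t|$. Put $\psi^Q_U(x)=\psi\big(r_U^Q(x)/r_U(x)\big)$. We show that $\sum_{Q\not\ni x}\psi^Q_U(x)\le A$ by induction on $|U|$. If $U=\{x\}$, the sum is zero.

Let $y$ range over the neighbours of $x$ in $U$. Let $\pi_0$ and $\pi_y$ be the terms on the right of \eqref{rec} divided by $r_U(x)$, so that $\pi_0+\sum_y\pi_y=1$. These numbers do not depend on $Q$.

Fix $Q\not\ni x$. Put $s=e^{\nu_x}+\sum_{y\in Q}e^{w_{xy}}/r_{U-x}(y)$, and let $s^Q$ be the same quantity in the modified system. By tameness and $r_{U-x}(y)\ge e^{\nu_y}$, both lie in $[e^{\nu_x},(1+DL)e^{\nu_x}]$. They are equal unless $Q$ contains a neighbour of $x$. By \eqref{rec},
\[
\frac{r^Q_U(x)}{r_U(x)}=\frac{s}{r_U(x)}\cdot\frac{s^Q}{s}+\sum_{y\notin Q}\pi_y\cdot\frac{r_{U-x}(y)}{r^Q_{U-x}(y)} .
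\]
This is a convex combination, and $s/r_U(x)\le(1+DL)\pi_0$. Jensen's inequality gives
\[
\psi^Q_U(x)\le(1+DL)\pi_0\cdot DL\cdot\1\{Q\text{ contains a neighbour of }x\}+\sum_{y\notin Q}\pi_y\,\psi^Q_{U-x}(y).
\]
Sum over $Q\not\ni x$. At most $D$ blocks contain a neighbour of $x$, so by the induction hypothesis the total is at most $\pi_0A+\sum_y\pi_yA=A$.
\end{proof}

At a fixed fugacity, Chen, Liu and Vigoda \cite[Section~6]{CLV} used tree recursions to bound the total influence of an edge in a random matching. Lemma~\ref{infl} is in the same spirit. The function $\psi$ lets it handle weights, and changes of weights, of unbounded size.

\section{Normal approximation from second differences}

Let $X=(X_1,\dots,X_n)$ have independent coordinates, which may be vectors, and let $X'$ be an independent copy. Let $X^i$ be $X$ with $X_i$ replaced by $X_i'$, and define $X^{ij}$ likewise. For a function $g$ of $(X,X')$, put $\Delta_ig=g(X,X')-g(X^i,X')$. We use two standard facts.

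\begin{itemize}
\item \emph{Efron--Stein} \cite[Theorem~3.1]{BLM}. If $g=g(X)\in L^2$, then $\Var g\le\frac12\sum_j\|\Delta_jg\|_2^2$.
\item \emph{Stein's equation} \cite[Lemmas~2.2 and~2.3]{CGS}. For each $z\in\mathbb R$ there is a bounded, absolutely continuous $f$ with derivative $f'(u)=uf(u)+\1\{u\le z\}-\Phi(z)$. Moreover $|f'|\le1$, $|uf(u)|\le1$, and $uf(u)$ is nondecreasing.
\end{itemize}

The next lemma assembles known ideas: a martingale form of Chatterjee's covariance identity \cite{C08}, the monotonicity argument of Shao and Zhang \cite{SZ19,SZ25}, and the use of second derivatives as in \cite{C09}.

\begin{lem}\label{stein}
Let $F=F(X)$ have variance $\sigma^2\in(0,\infty)$. Suppose that $|\Delta_iF|\le\xi_i$ identically, where $\xi_i\in L^4$ is a function of $(X_i,X_i')$. Then
\[
\dK(F)\le\frac{9}{\sigma^2}\Big(\sum_j\E\,\Gamma_j^2\Big)^{1/2},
\qquad\text{where }\ \Gamma_j=\xi_j^2+\sum_{i\ne j}\xi_i\,|\Delta_i\Delta_jF| .
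\]
\end{lem}

\begin{proof}
By shifting and scaling, assume $\E F=0$ and $\sigma=1$. Let $F_i=\E[F\mid X_1,\dots,X_i]$ and $b_i=\Delta_iF_i$. Then $|b_i|\le\xi_i$ and $\E[b_i\mid X]=F_i-F_{i-1}$. Put
\[
T=\frac12\sum_i\E\big[b_i\,\Delta_iF\mid X\big],\qquad S=\frac12\sum_i\E\big[\,|b_i|\,\Delta_iF\mid X\big].
\]

\emph{Reduction to $\Var T$ and $\Var S$.} Exchanging $X_i$ and $X_i'$ changes the signs of $b_i$ and of $|b_i|\Delta_iF$. Hence, for $g=g(X)\in L^2$,
\begin{equation}\label{swap}
\E[Fg]=\sum_i\E[b_i\,g]=\frac12\sum_i\E[b_i\,\Delta_ig],
\qquad
2\,\E[Sg]=\frac12\sum_i\E\big[|b_i|\,\Delta_iF\,\Delta_ig\big].
\end{equation}
Taking $g=F$ in the first identity and $g=1$ in the second gives $\E T=1$ and $\E S=0$.

Let $f$ solve Stein's equation, and put $h(u)=uf(u)+\1\{u>z\}$. Then $h$ is nondecreasing, $|h|\le2$, and $|f'(u)-f'(v)|\le|h(u)-h(v)|$. Integrating $f'$ between $F(X^i)$ and $F(X)$ therefore gives
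\[
\big|\Delta_if(F)-f'(F)\,\Delta_iF\big|\le\Delta_iF\;\Delta_ih(F).
\]
By \eqref{swap}, it follows that $|\E[Ff(F)]-\E[Tf'(F)]|\le2\,\E[S\,h(F)]\le4\|S\|_2$. Since $\PP(F\le z)-\Phi(z)=\E[f'(F)-Ff(F)]$, we obtain
\begin{equation}\label{TS}
\dK(F)\le\sqrt{\Var T}+4\sqrt{\Var S}.
\end{equation}

\emph{The two variances.} Let $q_i=b_i\Delta_iF$ in the case of $T$, and $q_i=|b_i|\Delta_iF$ in the case of $S$. Put $\tau_i=\E[q_i\mid X]$. Fix $j$, and for $i\ne j$ put
\[
Y_i=\xi_i|\Delta_i\Delta_jF|,\qquad \bar Y_i=\E[Y_i\mid X',X_1,\dots,X_i].
\]
Set $Y_j=\bar Y_j=0$, $Y=\sum_iY_i$ and $\bar Y=\sum_i\bar Y_i$. The difference $\Delta_jb_i$ vanishes if $j>i$, and equals $\E[\Delta_i\Delta_jF\mid X',X_1,\dots,X_i]$ if $j<i$. Both factors of $q_i$ are bounded by $\xi_i$, so $|\Delta_jq_i|\le Y_i+\bar Y_i$ for $i\ne j$. Also $\|\bar Y\|_2\le2\|Y\|_2$ (the dual Doob inequality), because
\[
\E\bar Y^2\le2\sum_{k\le i}\E[\bar Y_k\bar Y_i]=2\sum_{k\le i}\E[\bar Y_kY_i]\le2\|\bar Y\|_2\|Y\|_2 .
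\]
Now $\Delta_j\tau_i=\E[\Delta_jq_i\mid X,X_j']$ for $i\ne j$, and $\|\Delta_j\tau_j\|_2\le2\|\tau_j\|_2\le2\|\xi_j^2\|_2$. Thus
\[
\Big\|\Delta_j\sum_i\tau_i\Big\|_2\le2\|\xi_j^2\|_2+3\|Y\|_2\le5\|\Gamma_j\|_2 .
\]
By Efron--Stein, $\Var T$ and $\Var S$ are at most $\frac{25}{8}\sum_j\E\Gamma_j^2$. Insert this in \eqref{TS} and use $25/\sqrt8<9$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Label the vertices $1,\dots,n$. Let $X_i$ be the vector consisting of $\nu_i$ and the weights $w_{ij}$ of the edges $ij$ with $j>i$. These vectors are independent. Let $\xi_i$ be the sum of the absolute values of the at most $2(D+1)$ entries of $X_i$ and $X_i'$. The derivative of $F$ in any one weight lies in $[0,1]$, so $|\Delta_iF|\le\xi_i$.

By Lemma~\ref{stein}, it suffices to prove
\begin{equation}\label{goal}
\sum_j\E\,\Gamma_j^2\le C(D,K_1)\,M_4\,n\qquad\text{and}\qquad\Var F\ge c_0m .
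\end{equation}

\paragraph{Step 1: blocks.}
Put $\delta=(4D^2)^{-(D+1)}$ and $a=2(D+1)\sqrt{K_1}/\delta$. Call the vertex $i$ \emph{heavy} if $\xi_i>a$. Vertices are heavy independently, each with probability at most $\delta$ by Markov's inequality. Keep the edges that have a heavy endpoint, and take as blocks the components of the resulting graph on $V$. Let $Q_i$ be the block containing $i$, and let $k_i=|Q_i|$.

An edge joining different blocks has no heavy endpoint. Hence the systems $X$, $X^i$ and $X^{ij}$ are all tame for this partition, with $L=e^{2a}$.

In a block of size $k\ge2$, every vertex is heavy or has a heavy neighbour in the block. So at least $k/(D+1)$ of its vertices are heavy. At most $D^{2k}$ connected $k$-sets contain $i$, since each is traced by a walk of length $2k-2$ from $i$. Each such set has $2^k$ subsets. Therefore
\[
\PP(k_i=k\mid X_i,X_i')\le(2D^2)^k\,\delta^{\,k/(D+1)-1}=2^{-k}/\delta ,
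\]
and this bound is trivial for $k=1$. It follows that
\begin{equation}\label{mom}
\E\big[k_i^3(1+\xi_i^4)\big]\le C(D)\,M_4 .
\end{equation}

\paragraph{Step 2: second differences.}
Fix $X$ and $X'$, and hence the blocks. Put $H_{ij}=|\Delta_i\Delta_jF|$ if $Q_i\ne Q_j$, and $H_{ij}=0$ otherwise. The matrix $H$ is symmetric.

Fix $j$ and let $\rho=\log r_V(j)$. Since $F-\rho=\log Z_{V-j}$ does not involve $X_j$,
\[
H_{ij}\le|\rho(X)-\rho(X^i)|+|\rho(X^j)-\rho(X^{ij})| .
\]
In each block $Q\not\ni j$, choose the vertex $i$ that maximizes $H_{ij}$. Apply Lemma~\ref{infl} once to $X$ with the modifications $X^i$, and once to $X^j$ with the modifications $X^{ij}$. This gives
\begin{equation}\label{row}
\sum_i\frac{H_{ij}}{k_i}\le\sum_{Q\not\ni j}\max_{i\in Q}H_{ij}\le2A .
\end{equation}

Within a block we use the trivial bound $|\Delta_i\Delta_jF|\le2\xi_i$. Thus $\Gamma_j\le2\sum_{i\in Q_j}\xi_i^2+\sum_iH_{ij}\xi_i$. For the first term, Cauchy--Schwarz gives
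\[
\sum_j\Big(\sum_{i\in Q_j}\xi_i^2\Big)^2\le\sum_ik_i^2\xi_i^4 .
\]
For the second, we use Cauchy--Schwarz with \eqref{row}, then the AM--GM inequality, and then \eqref{row} for both rows and columns:
\[
\sum_j\Big(\sum_iH_{ij}\xi_i\Big)^2
\le2A\sum_{i,j}H_{ij}k_i\xi_i^2
\le A\sum_{i,j}H_{ij}\Big(\frac{k_i^3\xi_i^4}{k_j}+\frac{k_j}{k_i}\Big)
\le2A^2\sum_i\big(k_i^3\xi_i^4+k_i\big).
\]
Hence $\sum_j\Gamma_j^2\le(8+4A^2)\sum_ik_i^3(1+\xi_i^4)$. With \eqref{mom}, this proves the first half of \eqref{goal}.

\paragraph{Step 3: the variance.}
This step follows the idea of \cite{DK,LS}. The variables $\E[F\mid w_{xy}]-\E F$ are projections of $F-\E F$ onto mutually orthogonal subspaces of $L^2$. So
\[
\Var F\ge\sum_{xy\in E}\Var\E[F\mid w_{xy}].
\]
Fix an edge $xy$, and let $g(t)=\E[F\mid w_{xy}=t]$. Let $Z^-$ be the partition function with this edge deleted. Then $\partial F/\partial w_{xy}=(1+\theta e^{-w_{xy}})^{-1}$, where, by \eqref{rec},
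\[
\theta=\frac{Z^-}{Z_{V-x}}\cdot\frac{Z_{V-x}}{Z_{V-x-y}}
\le\prod_{u\in\{x,y\}}\Big(e^{\nu_u}+\sum_{v\sim u,\ v\notin\{x,y\}}e^{w_{uv}-\nu_v}\Big).
\]
The right side involves at most $4D$ weights, none of which is $w_{xy}$. Put $b=\max(8D\sqrt{K_1},\,4K_1/K_2)$. By Markov's inequality, with probability at least $\frac12$ all these weights lie in $[-b,b]$, and then $\theta\le D^2e^{4b}$. So $g$ is nondecreasing, and
\[
g'(t)\ge\gamma:=\tfrac12(1+D^2e^{5b})^{-1}\qquad\text{for }t\ge-b .
\]
Since $\E|w-\max(w,-b)|\le K_1/b\le K_2/4$, we get
\[
\E|g(w)-g(w')|\ge\gamma\,\E|\max(w,-b)-\max(w',-b)|\ge\gamma K_2/2 .
\]
Therefore $\Var g(w)=\frac12\E(g(w)-g(w'))^2\ge\gamma^2K_2^2/8=:c_0$. This proves \eqref{goal}, hence Theorem~\ref{main}, hence \eqref{LS}. \qed

\section{Proof of Corollary~\ref{two}}

Replace each weight $W$ by $\widetilde W=W\1\{|W|\le\sqrt n\}$, and let $\widetilde F$ be the resulting free energy. For large $n$, the truncated laws satisfy \eqref{hyp} with $K_1,K_2$ independent of $n$. Dominated convergence gives $\E\widetilde W^4=o(n)$. By Theorem~\ref{main}, $\dK(\widetilde F)\to0$ and $\Var\widetilde F\ge c_0\alpha n$.

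Next, $|F-\widetilde F|\le\sum|W-\widetilde W|$, a sum of $n+m=O(n)$ independent terms. Put
\[
\epsilon_n=\max_{W\in\{w,\nu\}}\E\big[W^2\1\{|W|>\sqrt n\}\big]\longrightarrow0 .
\]
Each term has second moment at most $\epsilon_n$ and mean at most $\epsilon_n/\sqrt n$. So $\E(F-\widetilde F)^2=O(n\epsilon_n+n\epsilon_n^2)=o(n)$. The standardized versions of $F$ and $\widetilde F$ therefore differ by $o(1)$ in $L^2$. Since $\Phi$ is continuous, $\dK(F)\to0$. \qed

\end{document}
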